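\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[The Cauchy problem for overdetermined systems]
{The characteristic Cauchy problem for overdetermined systems by limit varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Overdetermined systems, Cauchy problem, Phragm\'en--Lindel\"of principle, limit varieties}
\subjclass[2020]{35N05, 35E15, 32U05}

\begin{document}

\begin{abstract}
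We give an algebraic condition that is necessary for a constant coefficient system to be
solvable in smooth functions supported in a half-space. We show that it is also sufficient, in
any number of variables, if the spatial parts of the characteristic varieties meet the real space
cleanly at infinity. This extends H\"ormander's theorem on the characteristic Cauchy problem. In
particular, it solves that problem for an arbitrary operator acting on functions that are
holomorphic in some of the space variables.
\end{abstract}
\maketitle

In 1968 Lars H\"ormander \cite{H68} determined the constant coefficient operators $P(D)$ on
$\R_t\times\R^n$ for which $P(D)u=f$ can always be solved in smooth functions supported in the
half-space $H=\{t\ge0\}$. The boundary of $H$ may be characteristic and the solution need not be
unique. Put $D=i\partial$ and denote by $(\tau,\zeta)\in\C\times\C^n$ the dual variables.
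H\"ormander's condition asks for constants $A_1,A_2$ such that every root $\tau(\zeta)$ of $P$
that is holomorphic in a ball of radius $A_1$ with real centre satisfies $\im\tau\le A_2$
somewhere in this ball.

The same question for an overdetermined system $A(D)u=f$ was taken up by Nacinovich \cite{N90}.
The system is said to be \emph{of evolution} if it has a smooth solution supported in $H$ for
every smooth $f$ that is supported in $H$ and satisfies the compatibility conditions. Boiti and
Nacinovich \cite{BN97} proved that this is equivalent to a Phragm\'en--Lindel\"of principle on the
characteristic varieties $V\subset\C\times\C^n$ of the system, see also \cite{BG}. This principle
involves all plurisubharmonic functions on $V$, and the problem is to replace it by an algebraic
condition. For curves, principles of this kind were characterized by Boiti and Meise
\cite{BM04,BM11} in terms of Puiseux expansions.

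The difficulty in higher dimension comes from the \emph{base} $Y$ of $V$, that is, the Zariski
closure of its projection to $\C^n$. For one operator we have $Y=\C^n$, and an estimate at the
real points controls all the others. For a system, $Y$ may have few real points, and a condition
on balls with real centres is not enough, see Example \ref{ex}.

We use instead the limits of $V$ under real translations and dilations in which $\tau$ is dilated
more than $\zeta$, see Definition \ref{def:limit}. Limit varieties were brought into the study of
Phragm\'en--Lindel\"of conditions by Braun, Meise and Taylor \cite{BMT04}. We call an irreducible
variety $W\subset\C\times\C^n$ \emph{obstructing} if it meets $\{\im\tau>0\}$ and if
\begin{equation}\label{eq:obs}
|\sigma|\le C(1+|\im\zeta|)\quad\text{on }W,
\end{equation}
where $\sigma=\tau$, or $\sigma=1/(c-\tau)$ for some $c\in\R$.

We call $V$ \emph{clean} if either $V=\C\times Y$, or the projective closure of $Y$ is smooth
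near its real points at infinity and meets the real space there cleanly, see Definition
\ref{def:clean}. This restricts neither the singularities of $V$ nor the behaviour of $\tau$.
It holds if $Y$ is an affine subspace, and if $Y$ has no real points at infinity. It also holds
if the scheme $Y_\infty$ cut out on the closure of $Y$ by the hyperplane at infinity is smooth,
and is either defined over $\R$ or transverse to $\PP^{n-1}(\R)$.

Our main result is the following. Its proof is completed in Section \ref{sec:proof}.

\begin{thm}\label{thm:main}
Let $A(D)$ be a system with constant coefficients on $\R\times\R^n$, with $n$ arbitrary. Consider
the following conditions.
\begin{enumerate}[label=(\roman*)]
\item The system is of evolution in $H$.
\item No characteristic variety of the system has an obstructing limit variety.
\end{enumerate}
Then (i) implies (ii). If the characteristic varieties are clean, then (i) and (ii) are
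equivalent.
\end{thm}

For one equation together with Cauchy--Riemann equations, the criterion can be read off from the
symbol.

\begin{cor}\label{cor:CR}
Let $P(\tau,x,\eta)\neq0$ be a polynomial on $\C\times\C^l\times\C^m$. Let $P(D_t,D_y,D_z)$ act on
the smooth functions on $\R\times\R^l\times\C^m$ that are holomorphic in $z$ and vanish for
$t\le0$. This operator fails to be surjective if and only if some nonzero limit of constant
multiples of the polynomials
\[
P(c_j+s_j\tau,\ \xi_j+r_jx,\ r_j\eta),\qquad
c_j\in\R,\quad \xi_j\in\R^l,\quad r_j\to+\infty,\quad s_j/r_j\to+\infty,
\]
has an irreducible factor that has a zero with $\im\tau>0$ and is of the form
\[
\sum_{k=0}^N b_k(\eta)\,\tau^{N-k}\qquad\text{or}\qquad\sum_{k=0}^N b_k(\eta)\,(c-\tau)^k,
\]
where $b_0=1$, $\deg b_k\le k$ and $c\in\R$.
\end{cor}

\begin{rmk}
For systems that are not clean we prove only the necessity of (ii), and we do not claim that it
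is sufficient. The algebraic characterization of evolution for these systems is not settled here.
\end{rmk}

\section{Evolution systems and the Phragm\'en--Lindel\"of principle}

In this section we recall the theorem of Boiti and Nacinovich and simplify the weight that
appears in it.

Let $A$ be a $b\times a$ matrix over $\mathcal P=\C[\tau,\zeta]$. The compatibility conditions on
$f$ are $B(D)f=0$ for all rows $B$ with $BA=0$. The \emph{characteristic varieties} of $A(D)$ are
the zero sets of the associated primes of the module $\mathcal P^a/\,{}^tA\,\mathcal P^b$.

A function on an irreducible affine variety $X$ is called \emph{psh} if it is locally bounded
above on $X$, is plurisubharmonic on the regular part, and equals its upper limit from the regular
part at the singular points. We use two standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item Let $X\to X'$ be dominant and generically finite. Let $u$ be plurisubharmonic on a smooth
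Zariski open subset of $X$ and bounded above over the compact subsets of $X'$. Then the maximum
$\bar u$ of $u$ over the general fibre extends to a psh function on $X'$.
\item A plurisubharmonic function that is bounded above on a smooth irreducible
quasi-projective variety is constant.
\end{enumerate}
For a vector $z$ we write $\ell(z)=\log(3+|z|)$.

\begin{thm}[\cite{BN97}, see also \cite{BG}]\label{thm:BN}
The system $A(D)$ is of evolution in $H$ if and only if each of its characteristic varieties $V$
has the following property.

\smallskip\noindent
\textup{(PL)} There is a constant $A$ such that every psh function $u$ on $V$ with
\[
u\le|\im\zeta|+\ell(\tau,\zeta)+(\im\tau)^+,\qquad
u\le A_u\bigl(|\im\zeta|+\ell(\tau,\zeta)\bigr)\ \text{ for some }A_u,
\]
satisfies $u\le A(|\im\zeta|+\ell(\tau,\zeta))$.
\end{thm}

Clearly (PL) holds if $\tau$ is constant on $V$. It also holds if $V=\C\times Y$. Indeed, for
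fixed $\zeta$, the function $u-\log|\tau+i|$ has at most logarithmic growth in the upper
half-plane, so it is bounded there by its supremum on the real axis. In the remaining case
$V\to Y$ is generically finite and $d=\dim V\ge1$. Put
\[
p(\zeta)=|\im\zeta|+\ell(\zeta).
\]

\begin{lem}\label{lem:weight}
Let $V\to Y$ be generically finite and $d\ge1$. Suppose there is $A$ such that every psh function
$u$ on $V$ with
\begin{equation}\label{eq:adm}
u\le p+(\im\tau)^+,\qquad \sup_V u/p<\infty
\end{equation}
satisfies $u\le Ap$. Then $V$ has the property \textup{(PL)}.
\end{lem}

\begin{proof}
Choose $q\in\C[\zeta]$, not identically zero on $Y$, such that $q\tau$ is integral over $\C[Y]$.
Then $\log|q|+\ell(\tau,\zeta)\le Cp$ on $V$. Let $u$ be as in (PL), with $A_u\ge2$ an integer,
and put $v=u+\log|q|$. Then
\begin{equation}\label{eq:v}
v\le Cp+(\im\tau)^+,\qquad v+\log|q^{A_u-1}|\le CA_u\,p .
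\end{equation}

We claim that $v$ is bounded above over the bounded subsets of $Y$. Take a finite linear
projection $Y\to\C^d$. Outside a hypersurface $\Delta$ the map $V\to\C^d$ is a finite unramified
covering. Consider a branch of this covering over a small punctured disc that is centred on
$\Delta$ and lies in a line not contained in $\Delta$. If $\tau$ is bounded on the branch, then $v$
is bounded above by \eqref{eq:v}. Otherwise $\tau=\lambda^{-k}$ for a local parameter $\lambda$.
Then $v$ is bounded above on the sectors where $\im\tau\le0$, and is at most $O(\log|\tau|)$ on
the other sectors. So it is bounded above, by the classical Phragm\'en--Lindel\"of theorem. Hence
the fibrewise maximum of $v$ extends subharmonically to every line not contained in $\Delta$. The
maximum principle on circles that avoid $\Delta$ proves the claim.

By (F1) the function $\bar v$ is psh on $Y$. The second inequality of \eqref{eq:v} and Lemma
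\ref{lem:div}, applied on $Y$, show that $\sup v/p<\infty$. The hypothesis now gives $v\le CAp$.
Lemma \ref{lem:div}, applied on $V$, gives (PL).
\end{proof}

\begin{defn}\label{def:clean}
Let $\overline Y\subset\PP^n$ be the closure of the base of $V$. Let $\Gamma\subset\C^n$ be the
cone over its points at infinity, and put $S=(\Gamma\cap\R^n)\setminus\{0\}$. We say that $V$ is
\emph{clean} if $V=\C\times Y$, or if the following holds at every $e\in S$.
\begin{enumerate}
\item $\overline Y$ is smooth and transverse to the hyperplane at infinity at $[e]$.
\item $S$ is a real analytic submanifold near $e$, and $T_eS=T_e\Gamma\cap\R^n$.
\end{enumerate}
\end{defn}

\section{Limit varieties}

Let $V\subset\C\times\C^n$ be irreducible.

\begin{defn}\label{def:limit}
Let $c_j\in\R$, $\xi_j\in\R^n$, $r_j\to+\infty$ and $s_j/r_j\to+\infty$. Put
\[
V_j=\{(\tau,\zeta):\ (c_j+s_j\tau,\ \xi_j+r_j\zeta)\in V\}.
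\]
If the closures of the $V_j$ converge in the Chow variety of $\PP^{n+1}$, we call their limit a
\emph{limit cycle} of $V$. The irreducible components of the affine part of its support are
called \emph{limit varieties} of $V$.
\end{defn}

The Chow variety is compact, and convergence of cycles implies Hausdorff convergence of their
supports.

\begin{lem}\label{lem:cycles}
The set of limit cycles is closed. It is stable under the maps
$(\tau,\zeta)\mapsto(c+s\tau,\xi+r\zeta)$ with $c,\xi$ real and $r,s>0$. Every limit cycle is
given by a sequence with $\ell(c_j,s_j,\xi_j)=o(r_j)$.
\end{lem}

\begin{proof}
The first two statements follow from the definition. The cycle of $V_j$ depends
semialgebraically on $(c_j,s_j,\xi_j,r_j)$. By curve selection, any limit cycle is also reached
along a semialgebraic arc of parameters with $r\to\infty$ and $s/r\to\infty$. On such an arc
$|c|+s+|\xi|$ is bounded by a power of $r$.
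\end{proof}

The next proof uses the standard method of gluing a local psh function to a multiple of
$|\im\zeta|$, as in \cite{MTV98,BMT04}. The function $\Phi$ below is chosen to gain a logarithm
when $\sigma$ has exactly linear growth.

\begin{prop}\label{prop:nec}
If $V$ has an obstructing limit variety, then \textup{(PL)} fails.
\end{prop}

\begin{proof}
Let $W$ be an obstructing component of a limit cycle, given by a sequence as in Lemma
\ref{lem:cycles}. We work in the coordinates of $V_j$. After multiplying $\sigma$ by a positive
constant we have $|\sigma|\le1+|\im\zeta|$ on $W$. In particular the projection of $W$ to $\C^n$
is generically finite onto its image. So there is $Q\in\C[\zeta]$, not identically zero on $W$,
such that $W\cap\{Q\ne0\}$ is proper over $\{Q\neq0\}$, meets no other component of the cycle, and
contains no zero or pole of $\sigma$. Fix a point $z_0=(\tau_0,\zeta_0)$ of this set with
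$\im\tau_0>0$. Then $\sigma_0=\sigma(\tau_0)$ has positive imaginary part.

Let $\rho>3+|\zeta_0|$ and $\varepsilon>0$. For $|\sigma|<2\rho$ put
\[
\Phi(\sigma)=(\im\sigma)^+\log\frac{2\rho}{|\sigma|}+2|\sigma| .
\]
In the upper half-plane the Laplacian of $\Phi$ is $2/|\sigma|-2\im\sigma/|\sigma|^2\ge0$.
Moreover $\Phi\ge2|\sigma|$, with equality for $\im\sigma\le0$. So $\Phi$ is subharmonic, and
$\Phi\le6\rho$. The function
\[
h(\zeta)=\bigl(|\im\zeta|^2-|\re\zeta|^2\bigr)/2\rho
\]
is pluriharmonic. It satisfies $h\le|\im\zeta|$ for $|\zeta|\le\rho$, and
$h\le|\im\zeta|-\rho/2$ for $|\zeta|=\rho$. Scale $Q$ so that $|Q|\le1$ for $|\zeta|\le\rho$, and
choose $0<\kappa<|Q(\zeta_0)|$ with $\varepsilon\log\kappa<-6\rho$.

The part of $W$ over $K=\{|\zeta|\le\rho,\ |Q|\ge\kappa\}$ is compact. Choose a bounded open
neighbourhood $N$ of it whose closure meets no other component of the cycle. We take $N$ so small
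that, near $\overline N$, the function $\sigma$ is holomorphic and
$0<|\sigma|\le2+|\im\zeta|$. For large $j$ the variety $V_j$ does not meet $\partial N$ over $K$.
Hence each boundary point of
\[
\Omega_j=V_j\cap N\cap\{|\zeta|<\rho,\ |Q|>\kappa\}
\]
in $V_j$ has $|\zeta|=\rho$ or $|Q|=\kappa$. Put
\[
v=\Phi(\sigma)+14h+\varepsilon\log|Q|,\qquad b=16|\im\zeta|+4 .
\]
By the estimates above, $v<b$ on the boundary of $\Omega_j$. On $\Omega_j$ we have
$v\le b+C(\im\tau)^+$, with $C$ independent of $j$.

Define $u_j=r_j(\max(v,b)-4)/16$ on $\Omega_j$, and $u_j=r_j|\im\zeta|$ on the rest of $V_j$. This
function is psh. In the original coordinates of $V$ it equals $|\im\zeta|$ outside a compact set,
and it is at most $|\im\zeta|+C(r_j/s_j)(\im\tau)^+$. So it satisfies the hypotheses of (PL) for
large $j$.

Suppose that (PL) holds. We evaluate its conclusion at points of $V_j$ that tend to $z_0$, and
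divide by $r_j$. Since $\ell(c_j,s_j,\xi_j)=o(r_j)$, we get $v(z_0)\le4+16A|\im\zeta_0|$. Letting
$\varepsilon\to0$ gives
\[
\im\sigma_0\,\log\frac{2\rho}{|\sigma_0|}+14h(\zeta_0)\le4+16A|\im\zeta_0| .
\]
This is false for large $\rho$.
\end{proof}

\section{Plurisubharmonic functions on limit varieties}\label{sec:psh}

In this section $X$ is an irreducible variety that is a finite unramified covering of
$\{w\in\C^d:\ q(w)\ne0\}$, where $q$ is a nonzero polynomial. We fix a regular function $\tau$ on
$X$, and denote by $P(\tau,w)=0$ its irreducible equation.

\subsection{Passing to the limit}
Consider changes of coordinates $w=w_j+r_j\hat w$ and $\tau=c_j+s_j\hat\tau$. We pass to
subsequences without further mention. Written in the new coordinates and divided by their norms,
$q$ and $P$ converge to nonzero polynomials $q_\infty$ and $P_\infty$. Let $B$ be a ball in the
$\hat w$-space whose closure avoids the zeros of $q_\infty$. For large $j$ the covering $X$ splits
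over $B$ into \emph{sheets}, which we identify with $B$.

\begin{lem}\label{lem:compact}
Let $U_j\ge0$ be psh on the part of $X$ over $\{|\hat w|<R_j\}$, where $R_j\to\infty$. Suppose that
over each bounded set of the $\hat w$-space the $U_j$ are uniformly bounded for large $j$, and that
over some bounded set $\sup U_j\ge\delta>0$.
\begin{enumerate}[label=(\alph*)]
\item There are a ball $B$ as above and sheets $X_j$ over $B$ such that $U_j\ge\delta$ at points
of $X_j$ that tend to the centre of $B$.
\item Suppose that $\hat\tau|_{X_j}$ converges locally uniformly on $B$. Let
$W\subset\C\times\C^d$ be the Zariski closure of the graph of the limit. For $z\in W$, let $U(z)$
be the supremum of $\limsup U_j(z_j)$ over the sequences $z_j\in X$ whose coordinates
$(\hat\tau,\hat w)$ tend to $z$. Then $U$ is plurisubharmonic and not identically zero on a smooth
Zariski open subset $W^\circ$ of $W$.
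\end{enumerate}
\end{lem}

\begin{proof}
(a) The fibrewise maximum $\bar U_j$ extends across the zeros of $q$ to a psh function. It is at
least $\delta$ at points $\hat w_j\to\hat w_0$. Choose a circle centred at $\hat w_0$, lying in a
complex line, on which $q_\infty\ne0$. By the maximum principle, $\bar U_j\ge\delta$ at some point
of the translate of this circle that is centred at $\hat w_j$. We take for $B$ a small ball around
a limit of these points.

(b) Let $W^\circ$ be the set of points of $W$ where $q_\infty\neq0$ and near which
$\{P_\infty=0\}$ is the graph of a holomorphic function of $\hat w$. Such a point has a
neighbourhood $D'\times B'$ with $P_\infty\ne0$ on $\partial D'\times\overline{B'}$. For large
$j$, each sheet over $B'$ is mapped by $\hat\tau$ either into $D'$ or into its complement. The
sheets of the first kind converge uniformly to the graph. So $U$ is locally the regularized upper
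limit of a bounded sequence of psh functions, and is psh.

The regularized upper limit of $U_j|_{X_j}$ is psh on $B$. By Hartogs' lemma it is at least
$\delta$ at the centre. So it is positive on a set of positive measure. It is bounded above by
$U$, and hence $U\not\equiv0$ on $W^\circ$.
\end{proof}

\begin{lem}\label{lem:normal}
If the functions $\hat\tau|_{X_j}$ are bounded on some ball contained in $B$, then a subsequence
converges locally uniformly on $B$.
\end{lem}

\begin{proof}
Let $G\subset B$ be the connected open set where the leading coefficient of $P_\infty$, as a
polynomial in $\hat\tau$, does not vanish. Let $B'\subset G$ be a closed ball and let $M$ be large.
Then $P_\infty$ has no zeros on $\{|\hat\tau|=M\}\times B'$. Hence $|\hat\tau|\ne M$ over $B'$ for
large $j$. So if our sequence is bounded at one point of $B'$, it is bounded on $B'$. It follows
that the sequence is locally bounded on $G$. By the maximum principle it is locally bounded on
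$B$, and Montel's theorem applies.
\end{proof}

\subsection{Weighted homogeneous limits}
The next proposition is the main step. It says that if $\sigma$ is indeterminate at the vertex of
a cone, then a psh function that vanishes where $\im\sigma<0$ vanishes everywhere. This
Hartogs-type phenomenon is related to the estimate of Sibony and Wong \cite{SW80}.

\begin{prop}\label{prop:cone}
Let $W\subset\C\times\C^d$ be an irreducible hypersurface that dominates $\C^d$ and on which $\tau$
is not a real constant. Suppose that $W$ is invariant under
$(\tau,w)\mapsto(\lambda^\mu\tau,\lambda^\nu w)$, $\lambda\in\C^*$, where $\mu$ and $\nu>0$ are
integers. Let $U\ge0$ be plurisubharmonic on a smooth Zariski open subset $W^\circ$ of $W$, with
\[
U\not\equiv0,\qquad U\le C(1+|w|),\qquad U=0\ \text{ where }\im\tau<0 .
\]
Put $\sigma=\tau$ if $\mu\ge0$, and $\sigma=-1/\tau$ if $\mu<0$. Then $|\mu|\le\nu$, the variety
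$W$ meets $\{\im\tau>0\}$, and $|\sigma|\le C'(1+|w|)$ on $W$.
\end{prop}

\begin{proof}
If $\tau$ is constant, then $\mu=0$, and $\im\tau>0$ because $U\not\equiv0$. So we assume that
$\tau$ is not constant. Then it takes all but finitely many values on $W^\circ$.

We first show that $U$ is bounded on the general level set of $\tau$. This is clear if $d=1$. If
$d>1$, we make a general linear change of $w=(w_1,w')$. The leading coefficient in $w_1$ of the
equation of $W$ then depends only on $\tau$. So the projection of $W$ to the $(\tau,w')$-space is
finite over $G\times\C^{d-1}$, where $G\subset\C$ has finite complement. The fibrewise maximum
$\bar U$ is psh on $G\times\C^{d-1}$ and vanishes for $\im\tau<0$. Let $G'\Subset G$ be a domain
that meets the lower half-plane, and let $M>\sup_{G'}\bar U(\cdot,0)$. For fixed $w'$ the open set
\[
\{(\tau,\lambda)\in G'\times\C:\ \bar U(\tau,\lambda w')<M\}
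\]
is pseudoconvex and contains $G'\times\{0\}$. Let $R(\tau)\in(0,\infty]$ be the radius of the
largest disc $\{\tau\}\times\{|\lambda|<R\}$ contained in it. By Hartogs' theorem, see
\cite[\S2.6]{H90}, the function $-\log R$ is subharmonic or identically $-\infty$. It equals
$-\infty$ for $\im\tau<0$, hence everywhere. So $\bar U<M$ on $G'\times\C^{d-1}$, as claimed. By
(F2), $U$ is constant on a dense open subset of each irreducible component of a general level set.

Suppose that all these components contain $w=0$. Then $U\le C$ on $W^\circ$. So $U$ is constant by
(F2), and $U\equiv0$, a contradiction. This rules out $\mu=0$, because the level sets are then
cones. So $\mu\neq0$. The orbit of any component of a nonzero level set is closed in
$W\cap\{\tau\ne0\}$ and has dimension $d$, so it is the whole of this set. Therefore, if one such
component contains $w=0$, then all of them do. We conclude that none does.

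Thus the weighted homogeneous equation $F(\sigma,w)=0$ of $W$ satisfies $F(\sigma,0)\not\equiv0$.
Both weights $|\mu|$ and $\nu$ are positive, so $F$ is monic in $\sigma$ up to a constant factor.
Hence
\[
|\sigma|\le C'|w|^{|\mu|/\nu}\quad\text{on }W .
\]

It remains to show that $|\mu|\le\nu$. Take $(\tau_0,w_0)\in W^\circ$ with $\tau_0\neq0$ and
$U(\tau_0,w_0)>0$. The function $\lambda\mapsto U(\lambda^\mu\tau_0,\lambda^\nu w_0)$ extends to a
subharmonic function on $\C$ that is $O(|\lambda|^\nu)$ at infinity. It vanishes on $|\mu|$ open
sectors, which are separated by sectors of opening $\pi/|\mu|$. If $|\mu|>\nu$, it is bounded by
the classical Phragm\'en--Lindel\"of theorem, and so it is identically zero. This is a
contradiction.
\end{proof}

\begin{cor}\label{cor:inf}
Suppose that $\tau$ is not constant on $X$. Let $r_j\to\infty$ and $w=r_j\hat w$. Let $U_j\ge0$ be
psh functions on $X$ such that
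\[
U_j\le C(1+|\hat w|),\qquad \sup_{|\hat w|\le C}U_j\ge\delta>0 .
\]
Suppose that $U_j\to0$ uniformly on $\{\im\tau<0,\ |\hat w|\le K\}$ for every $K$. Then there are
$c\in\R$ and $a\in[-1,1]$ such that $(\tau-c)/r_j^a$ converges on the sheets of Lemma
\ref{lem:compact}(a). The Zariski closure $W$ of the graph of the limit meets $\{\im\tau>0\}$, and
$|\sigma|\le C'(1+|w|)$ on $W$ for $\sigma=\tau$ or for $\sigma=-1/\tau$.
\end{cor}

\begin{proof}
Here $q_\infty$ is a multiple of the leading form of $q$. So $|q(\lambda\hat w)|$ is bounded away
from zero for $\hat w\in B$ and $|\lambda|$ large. The finitely many branches of $\tau$ over these
points have convergent expansions
\[
\tau(\lambda\hat w)=\sum_{\alpha\le\alpha_0}\lambda^\alpha\tau_\alpha(\hat w),
\qquad\alpha\in\tfrac1\nu\mathbb Z,
\]
with $\tau_\alpha$ holomorphic on $B$. We may assume that all the sheets $X_j$ are given by the
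same expansion, at $\lambda=r_j$. If its leading term is a real constant, let $c$ be this
constant. Otherwise let $c=0$. Let $\lambda^a\tau_a$ be the leading term of $\tau-c$. Then
$(\tau-c)/r_j^a\to\tau_a$ on $X_j$.

The variety $W$ is a component of the zero set of the leading form of $P(c+\tau,w)$ for the
weights $(a,1)$. So it is weighted homogeneous, with $\mu/\nu=a$. The function $\tau_a$ is not a
real constant. For $a=0$ this holds by the choice of $c$, and for $a\neq0$ it holds by
homogeneity. The function $U$ of Lemma \ref{lem:compact}(b) satisfies the hypotheses of
Proposition \ref{prop:cone}, which gives the result.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:BN} and Proposition \ref{prop:nec}, (i) implies (ii). For the converse, let
$V$ be a clean variety on which (PL) fails. We construct an obstructing limit variety.

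By the discussion after Theorem \ref{thm:BN}, $\tau$ is not constant on $V$, and $V\to Y$ is
generically finite. By Lemma \ref{lem:weight} there are psh functions $u_j\ge0$ on $V$ that
satisfy \eqref{eq:adm}, with
\[
A_j=\sup_V u_j/p\longrightarrow\infty .
\]
Let $\bar u_j$ be their fibrewise maxima on $Y$. A general linear map $\pi:\C^n\to\C^d$ satisfies
$|\zeta|\le C(1+|\pi\zeta|)$ on $Y$. With $w=\pi\zeta$, it makes a Zariski open subset $X$ of $V$
into a covering as in Section \ref{sec:psh}.

\smallskip
We first show that, for every sequence $T_j\ge1$,
\begin{equation}\label{eq:outer}
\sup_{|\zeta|\le T_j}\bar u_j=o(A_jT_j).
\end{equation}
Put $U_j=u_j/(A_jT_j)$ and $w=T_j\hat w$. Then
\begin{equation}\label{eq:Uj}
U_j\le C(1+|\hat w|),\qquad
U_j\le\frac C{A_j}\Bigl(1+|\hat w|+\frac{(\im\tau)^+}{T_j}\Bigr).
\end{equation}
If \eqref{eq:outer} fails, Lemma \ref{lem:compact}(a) gives sheets $X_j$ on which $U_j$ does not
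tend to zero near the centre. On these sheets $\tau=O(T_j)$ locally uniformly. This is clear if
$T_j$ is bounded, and it follows from Corollary \ref{cor:inf} if $T_j\to\infty$. But then
$U_j\to0$ there by \eqref{eq:Uj}, a contradiction.

Now choose $\zeta_j\in Y$ with $\bar u_j(\zeta_j)\ge A_jp(\zeta_j)/2$, and put
\[
T_j=1+|\zeta_j|,\qquad r_j=p(\zeta_j).
\]
By \eqref{eq:outer} we have $r_j=o(T_j)$. Hence $T_j\to\infty$ and $r_j\ge\log T_j\to\infty$. We
may also assume that $\zeta_j/T_j$ tends to a point $e$, which lies in $S$.

\smallskip
Next we use cleanness to improve the bound $u_j\le A_jp$ near the direction $e$. The
complexification of $S$ at $e$ is a complex submanifold of $\Gamma$. So there is a biholomorphic
map
\[
\varphi:(\C^l\times\C^m,0)\to(\Gamma,e),\qquad\varphi(\R^l\times0)=S\ \text{ as germs}.
\]
Denote the coordinates on $\C^l\times\C^m$ by $(x,\eta)$. By Definition \ref{def:clean}(2), the
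kernel of the real linear map $\im\circ\,d\varphi_0$ is $\R^l\times0$. Hence both
$|\im\varphi(x,\eta)|$, near the origin, and $|\im d\varphi_0(x,\eta)|$ are comparable to
$|\im x|+|\eta|$. By Definition \ref{def:clean}(1), for large $T$ the variety $Y/T$ is
parametrized near $e$ by a holomorphic map $\varphi_T=\varphi+O(1/T)$, defined on a fixed ball. We
write $\zeta=T_j\varphi_{T_j}(x,\eta)$.

On this ball $\bar u_j\le\varepsilon_jA_jT_j$ with $\varepsilon_j\to0$, by \eqref{eq:outer}. At
the points where $x$ is real we also have
\[
\bar u_j\le A_jp\le CA_j(T_j|\eta|+\log T_j).
\]
Fix $\eta$ and a non-real $x$. We apply the two-constants theorem on a half-disc of fixed radius
in the line $\lambda\mapsto\re x+\lambda\im x/|\im x|$. The harmonic measure of the semicircle at
$\lambda=i|\im x|$ is $O(|\im x|)$. So on a smaller ball
\begin{equation}\label{eq:improved}
\bar u_j/A_j\le C\bigl(T_j|\eta|+\log T_j+\varepsilon_jT_j|\im x|\bigr).
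\end{equation}

\smallskip
We now rescale. Let $(x_j,\eta_j)\to0$ be the coordinates of $\zeta_j$, and put
\[
\xi_j=T_j\varphi(\re x_j,0)\in\R^n .
\]
Then $|\zeta_j-\xi_j|=O(r_j)$. Put $(x,\eta)=(\re x_j,0)+(r_j/T_j)(\hat x,\hat\eta)$. Locally
uniformly in $(\hat x,\hat\eta)$ we have
\[
(\zeta-\xi_j)/r_j\longrightarrow d\varphi_0(\hat x,\hat\eta)\in L:=T_e\Gamma .
\]
We choose $\pi$ again so that it is also injective on $L$, and put
$\hat w=\pi(\zeta-\xi_j)/r_j$. There are $R_j\to\infty$ such that one connected component of
$Y\cap\{|\hat w|<R_j\}$ contains $\zeta_j$ and is a graph over this ball. After rescaling, these
graphs converge to $L$. Let $U_j=u_j/(A_jr_j)$ over this component, and let $U_j=0$ over the other
components. By \eqref{eq:improved} and the choice of $\zeta_j$, Lemma \ref{lem:compact} applies.
It gives a ball $B$ and sheets $X_j$.

Let $c_j$ be the real part of $\tau$ at the centre of $X_j$. Let $s_j$ be the maximum of
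$|\tau-c_j|$ on $X_j$ over the closed concentric ball of half the radius. Over that ball,
\eqref{eq:adm} gives $U_j\le C(1+s_j/r_j)/A_j$. Therefore $s_j/r_j\to\infty$. By Lemma
\ref{lem:normal} the functions $\hat\tau=(\tau-c_j)/s_j$ converge on $B$. The limit is not
identically zero and has real part zero at the centre, so it is not a real constant.

We identify $\C^d$ with $L$ by $\pi$, and $L$ with $\C^l\times\C^m$ by $d\varphi_0$, and we drop
the hats. Lemma \ref{lem:compact}(b) gives a hypersurface $W\subset\C\times L$. It has dimension
$d$ and lies in the support of a limit cycle, so it is a limit variety of $V$. The lemma also gives
a psh function $U\ge0$ on $W^\circ$. By \eqref{eq:improved} and \eqref{eq:adm},
\[
U\not\equiv0,\qquad U\le C(1+|\eta|),\qquad U=0\ \text{ where }\im\tau<0 .
\]

\smallskip
Finally we obtain an obstructing variety from $W$. If $\tau$ is constant on $W$, then
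$\im\tau>0$, and $W$ itself is obstructing. Assume that $\tau$ is not constant.

Suppose that $\partial\tau/\partial x_k\not\equiv0$ on $W$ for some $k$. Through a general point
of $W$ there is an irreducible curve that lies over a line parallel to the $x_k$-axis and on which
$\tau$ is not constant. The function $U$ is bounded on this curve, and vanishes on an open part of
it. By (F2) it vanishes at our point. So $U\equiv0$, a contradiction.

Hence $W=W_1\times\C^l$, where $W_1\subset\C\times\C^m$ is an irreducible hypersurface. Let $U'$
be the restriction of $U$ to a slice $x=\mathrm{const}$ on which it is not identically zero. We
regard $U'$ as a function on a Zariski open subset of $W_1$ that is a covering as in Section
\ref{sec:psh}. Put $M(r)=\sup_{|\eta|\le r}U'$. The ratio $M(r)/r$ is bounded and positive for
large $r$. So for large $k$ we can choose $\rho_k\ge k$ with
\[
M(\rho_k)/\rho_k\ge\tfrac12\sup_{r\ge k}M(r)/r .
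\]
Then $U'/M(\rho_k)\le2(1+|\eta|/\rho_k)$, and Corollary \ref{cor:inf} applies to these functions.
It gives a hypersurface $W_2\subset\C\times\C^m$ that meets $\{\im\tau>0\}$ and on which
$|\sigma|\le C(1+|\eta|)$.

The variety $W_2\times\C^l$ is a component of a limit of the images of $W$ under the maps
$(\tau,\zeta)\mapsto((\tau-c)/\rho_k^a,\zeta/\rho_k)$. By Lemma \ref{lem:cycles} it is a limit
variety of $V$. Since $|\eta|\le C|\im\zeta|$ on $L$, it is obstructing.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CR}]
Consider the system formed by $P(D)$ and the operators $\partial/\partial\bar z_k$. The
Cauchy--Riemann system alone is of evolution, since its characteristic variety is $\C\times Y$
with $Y=\{(x,\eta,i\eta)\}$. So the whole system is of evolution if and only if $P(D)$ is
surjective on the space in the statement.

Its characteristic varieties are the components of $\{P=0\}$ in $\C\times Y$. Each of them is a
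cylinder or has the linear base $Y$, so it is clean. If a limit variety exists, the components of
$\xi_j$ dual to $z$ are $O(r_j)$. They only produce a real translation, so we may take them to be
zero. The limit varieties are then the zero sets of the irreducible factors of the limit
polynomials in the statement.

On $Y$ the quantity $|\im\zeta|$ is comparable to $|\im x|+|\eta|$. If \eqref{eq:obs} holds, the
$k$-th elementary symmetric function of the values of $\sigma$ over $(x,\eta)$ is a polynomial
bounded by $C(1+|\im x|+|\eta|)^k$. Such a polynomial is independent of $x$ and has degree at most
$k$. Conversely, a monic equation for $\sigma$ with such coefficients implies \eqref{eq:obs}.
Writing this equation in terms of $\tau$ gives the two forms in the statement.
\end{proof}

\begin{ex}\label{ex}
Let $P=\tau-x\eta^k$ with $k\ge1$. The limit polynomials are multiples of
$a\tau+b+(\alpha+\beta x)\eta^k$ with real coefficients. A factor as in Corollary \ref{cor:CR} can
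occur only if $k=1$. In that case $\tau-\eta$ does occur, with $c_j=0$, $\xi_j=r_j^2$ and
$s_j=r_j^3$. So $P(D)$ is surjective if and only if $k\ne1$. Yet for every $k$ we have $\tau=0$ at
all real points of the base.

Let $P=\eta_2\tau-x\eta_1^2$. Here $\tau$ is again homogeneous of degree one in $\eta$, but it is
indeterminate at $\eta=0$. The limit polynomials are multiples of
$(a\tau+b)\eta_2+(\alpha+\beta x)\eta_1^2$ with real coefficients. A factor that involves $\tau$ is
either $a\tau+b$, or has degree one in $\tau$ and degree two in $\eta$. So $P(D)$ is surjective.
\end{ex}

\section*{Appendix. Division by a polynomial}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}

We used the following version, on a variety, of the classical division estimate of Ehrenpreis and
Malgrange.

\begin{lem}\label{lem:div}
Let $X\subset\C^N$ be irreducible of dimension $d\ge1$, and let $q$ be a polynomial that is not
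identically zero on $X$. There is $C$ such that, for every psh function $u$ on $X$ and every
$z\in X$,
\[
u(z)\le\sup_{z'\in X,\ |z'-z|\le2}\bigl(u+\log|q|\bigr)(z')+C\,\ell(z).
\]
\end{lem}

\begin{proof}
Take a linear map $\pi:X\to\C^d$ with $|z|\le C(1+|\pi z|)$. It is finite, so $q$ divides, in
$\C[X]$, a nonzero polynomial $q_1(\pi z)$. Hence $\log|q_1\circ\pi|\le\log|q|+C\ell$. We may
assume that $q_1$ is monic in $w_1$, of some degree $k\ge0$.

The coordinates of $z$ satisfy monic equations whose coefficients are polynomials in $w=\pi z$.
Put $\delta=c\,(3+|z|)^{-M}$, and consider the disc of radius $\delta$ that is centred at $\pi z$
and parallel to the $w_1$-axis. By the H\"older continuity of roots, $c$ and $M$ can be chosen
independently of $z$ so that every connected component of the preimage of this disc has diameter
at most $1$. Some concentric circle in the disc stays at distance at least $\delta/(2k+2)$ from
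the zeros of $q_1$ on this line. On that circle $\log|q_1|\ge-C\ell(z)$. For general $z$, the
maximum principle on the component through $z$ gives the estimate with $|z'-z|\le1$. The estimate
at the remaining points follows by taking upper limits.
\end{proof}

\end{document}
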